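\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Explicit Vallois embeddings and sharp bounds on the local time for arbitrarily many marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest and the smallest law, in the convex order, of the local time at the starting point of a continuous martingale whose marginals are prescribed at $n$ dates. The marginals are arbitrary. Each extremal law is computed from $n$ scalar differential equations, solved one after another, and is attained by an explicit solution to the multi-marginal Skorokhod embedding problem. We also construct optimal semi-static hedges. This solves the multi-marginal robust hedging problem for convex options on local time, left open by Claisse, Guo and Henry-Labord\`ere \cite{CGH}.\\
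For any family of marginals increasing in the convex order, we obtain embeddings which are extremal at all dates simultaneously. The method builds on the excursion approach of Ob\l\'oj \cite{Ob}.
\end{abstract}
\noindent 2020 Mathematics Subject Classification: \textit{60G40, 60G44, 60J55, 91G20}

\section{Introduction}

The \emph{Skorokhod embedding problem} asks for a stopping time $T$ at which a Brownian motion $B$ has a given centered law, the stopped process being uniformly integrable. Vallois \cite{V1,V2}, building on Jeulin and Yor \cite{JY}, solved it by stopping $B$ on its exit from an interval whose endpoints are monotone functions of the local time $L$ at zero. Expanding intervals maximize $\e F(L_T)$ for every convex $F$, and shrinking intervals minimize it. Cox, Hobson and Ob\l\'oj \cite{CHO} approached this optimality through pathwise inequalities. In the spirit of Hobson \cite{Ho}, such inequalities are model-free hedges of an option on local time, given the prices of calls with the same maturity.

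Calls are traded for several maturities, so one would like to prescribe several marginals. For the running maximum this was done by Henry-Labord\`ere, Ob\l\'oj, Spoida and Touzi \cite{HOST} and by Ob\l\'oj and Spoida \cite{OS}, and for Root's embedding by Cox, Ob\l\'oj and Touzi \cite{COT}. For the local time the question was taken up by Claisse, Guo and Henry-Labord\`ere \cite{CGH}. They constructed a two-marginal embedding of Vallois' type under strong assumptions, as a first step towards the two-marginal hedging problem. They also treated a continuum of marginals when the one-marginal Vallois times happen to be ordered.

Two general theories bear on the question. The monotonicity principle of Beiglb\"ock, Cox and Huesmann \cite{BCH} gives, for marginals with finite variance, the existence of barrier-type multi-marginal versions of the classical embeddings, including those of Vallois. Br\"uckerhoff and Huesmann \cite{BH} characterize, through shadows of measures, the embeddings which are hitting times of barriers growing with an increasing clock. These results describe the shape of a solution. To our knowledge the barriers, the extremal laws of the local time and the hedges have not been computed from general marginals, even for $n=2$. We compute all three, for every $n$ and for both extremes.

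Our starting point is the idea of Ob\l\'oj \cite{Ob}. A stopping region which depends on the local time is frozen during each excursion. The law of $L_T$ is therefore governed by one rate, the It\^o measure of the excursions which reach the region, and a balance condition ties the positive side to the negative one. With several marginals a stage may begin in the middle of an excursion, and the region can no longer be the complement of an interval. We express the balance condition by a convex hull pinned at zero, and stop on its contact set. The error between the actual and the predicted tail of $L_T$ then solves a homogeneous linear equation whose coefficient is the rate of \cite{Ob}, and so it vanishes.

Three further ideas are borrowed. The iteration in which the obstacle is the previous value plus an increment of potentials comes from \cite{COT}. So does the use of a Brownian motion run backwards through the barriers, see also \cite{BCGH}. Lemma \ref{lem:hull} is a pinned variant of a property of convex hulls used for shadows by Beiglb\"ock, Hobson and Norgilas \cite{BHN}.

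Section \ref{sec:setup} fixes the notation and contains two lemmas. The main results are stated in Section \ref{sec:main} and illustrated in Section \ref{sec:appl}. Section \ref{sec:proofs} contains their proofs.

\section{Notation and basic setup}\label{sec:setup}

\subsection{Brownian local times and excursions}

Let $B$ be a Brownian motion started at zero, in a filtration $(\mathcal F_t)$ satisfying the usual conditions. Its jointly continuous local times $L^x$ are normalized by $d|B_t-x|=\sgn(B_t-x)dB_t+dL^x_t$. We write $L=L^0$ and $\tau_l=\inf\{t:L_t>l\}$. The excursions away from zero, indexed by local time, form a Poisson point process. Its It\^o measure gives mass $1/(2|y|)$ to the excursions which reach $y\ne0$ (see \cite[Ch.~XII]{RY}).

For a stopping time $S$, possibly infinite, put
$$A_S(l,x)=\e L^x_{S\wedge\tau_l},\qquad g(x,y)=|x|+|y|-|x-y|=2(|x|\wedge|y|)\1_{xy>0}.$$
For a function of $(l,x)$ we abbreviate $A(l,\cdot)$ to $A(l)$. If $f$ is continuous and convex on each of the half-lines $(-\infty,0]$ and $[0,\infty)$, we set
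$$m(f)=\tfrac12\big(f'(0-)-f'(0+)\big).$$

\begin{lemma}\label{lem:exc}
For any stopping time $S$ and $0\le k<l$, the function $D=A_S(l)-A_S(k)$ satisfies
\begin{equation}\label{eq:exc}
D(x)=\int_k^l\p(L_S>j)\,dj-\e\big[g(x,B_S);\,k<L_S\le l\big].
\end{equation}
In particular $0\le D\le l-k$, $D$ is convex on each half-line, and $m(D)=\p(B_S\ne0,\ k<L_S\le l)$. Moreover $D$ is affine on every open interval of $\re\setminus\{0\}$ not charged by $\p(B_S\in\cdot\,,\ k<L_S\le l)$.
\end{lemma}
\textbf{Proof.} By Tanaka's formula $g(x,B_t)-L_t+L^x_t$ is a local martingale. Its first two terms are bounded up to $\tau_l$ and the third is increasing, so its expectation at $S\wedge\tau_l$ is zero. Now $L_{S\wedge\tau_l}=L_S\wedge l$, while $B_{S\wedge\tau_l}$ equals $B_S$ if $L_S\le l$ and zero otherwise. This gives (\ref{eq:exc}), and the rest follows by differentiating in $x$. $\Box$

\subsection{Pinned convex hulls}

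Let $\cC$ be the set of non-negative continuous functions on $\re$ vanishing at infinity. Let $\cK\subset\cC$ consist of those which are convex on each half-line. Such a function is maximal at zero. The map $m:\cK\to[0,\infty]$ is additive, and it is lower semicontinuous for pointwise convergence. If $f_1\ge f_2$ and $f_1(0)=f_2(0)$, then $m(f_1)\le m(f_2)$.

For $h\in\cC$ define
\begin{align*}
H[h,a]&=\sup\{f\in\cK:\ f\le h,\ f(0)\le a\}, &&0\le a\le h(0),\\
M(h,a)&=\frac12\sup_{x>0}\frac{a-h(x)}{x}+\frac12\sup_{x<0}\frac{a-h(x)}{|x|}, &&a\le h(0).
\end{align*}
On each half-line $H[h,a]$ is the convex hull of $h$ after its value at zero has been lowered to $a$. We use the following elementary facts.
\begin{itemize}
\item[(H1)] The function $f=H[h,a]$ belongs to $\cK$, $f(0)=a$ and $m(f)=M(h,a)$. It is affine on each component of $\{x\ne0:f(x)<h(x)\}$. Any $f\in\cK$ with $f\le h$ satisfies $m(f)\ge M(h,f(0))$.
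\item[(H2)] $H$ is non-decreasing in $h$ and $a$, and $\|H[h,a]-H[h',a']\|_\infty\le\|h-h'\|_\infty\vee|a-a'|$.
\item[(H3)] $M$ is non-increasing in $h$. In $a$ it is non-decreasing, convex and lower semicontinuous, and it vanishes for $a\le0$. On $\{a<h(0)\}$ it is finite and jointly continuous.
\end{itemize}
For the value and slopes at zero in (H1), compare $f$ with its tangents at zero and with the functions $(a'-c|x|)^+$, one side at a time. For (H2), use $(H[h,a]-\delta)^+$. The last statement of (H3) holds because a neighbourhood of zero can then be omitted from the suprema.

\begin{lemma}\label{lem:hull}
Let $h\in\cC$, $G\in\cK$, $0\le a\le h(0)$ and $a+G(0)\le b\le h(0)+G(0)$. Put $f=H[h,a]$ and $f^*=H[h+G,b]$, with contact sets $C=\{f=h\}$ and $C^*=\{f^*=h+G\}$. Then $C\subset C^*$, and $D=f^*-f$ belongs to $\cK$. Moreover $D\ge G$, $D=G$ on $C$, and $D$ is affine on each component of $\re\setminus(C^*\cup\{0\})$.
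\end{lemma}
\textbf{Proof.} The function $f+G$ competes in the definition of $f^*$, so $f+G\le f^*\le h+G$. Together with (H1) this proves everything except the convexity of $D$. Let $x\neq0$. If $x\in C$, then $D\ge G$ with equality at $x$. If $x\notin C$, then near $x$ the function $D$ is a convex function minus an affine one. In both cases $D$ has a local supporting line at $x$. A continuous function with this property at every point of an interval is convex there. $\Box$

\subsection{The multi-marginal embedding problem}

Let $\mu_0=\delta_0,\mu_1,\dots,\mu_n$ be centered probability measures, and put
$$u_i(x)=\int|y-x|\,\mu_i(dy)-|x|,\qquad \Delta_i=u_i-u_{i-1},\qquad a_i=\min_{j\le i}\mu_j(\{0\}).$$
Then $u_i\in\cK$ and $m(u_i)=1-\mu_i(\{0\})$. We assume that the measures increase in the convex order, that is $\Delta_i\ge0$.

An \emph{embedding} is a sequence of finite stopping times $0=S_0\le S_1\le\dots\le S_n$, on any filtered space as above, such that $B_{S_i}\sim\mu_i$ and $(B_{t\wedge S_n})$ is uniformly integrable. By Tanaka's formula $\e L^x_{S_i}=u_i(x)$, so our assumption is necessary.

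Fix dates $0=t_0<\dots<t_n$. A \emph{model} is a continuous martingale $X$ with $X_{t_i}\sim\mu_i$. By the Dambis--Dubins--Schwarz theorem a model yields an embedding with the same local times. Conversely an embedding yields the model $X_t=B_{S_{i-1}\vee(S_i\wedge s_i(t))}$, $t\in[t_{i-1},t_i]$, where $s_i(t)=(t-t_{i-1})/(t_i-t)$. Bounds on the local time are thus the same for models and for embeddings.

\section{Main results}\label{sec:main}

\subsection{Finitely many marginals}

We define two recursions, which we call \emph{maximal} and \emph{minimal}. Both start from $V_0=0$ and $p_0=0$. Given $V_{i-1}$ and $p_{i-1}$, put $h_i(l)=V_{i-1}(l)+\Delta_i$ for $l\ge0$. We look for a function $v_i$, with $0\le v_i(l)\le h_i(l,0)$, such that
\begin{equation}\label{eq:max}
v_i(l)=u_i(0)-\int_0^lp_i(k)\,dk,\qquad p_i=p_{i-1}\vee M(h_i,v_i)
\end{equation}
in the maximal case, and
\begin{equation}\label{eq:min}
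v_i(l)=\int_0^lp_i(k)\,dk,\qquad p_i=p_{i-1}\vee\Big[\big(1-M(h_i,v_i)\big)\1_{v_i<h_i(\cdot,0)}\Big]
\end{equation}
in the minimal case. We then set
$$V_i(l)=H[h_i(l),v_i(l)],\qquad \Gamma_i(l)=\{x:V_i(l,x)=h_i(l,x)\}.$$
Finally let $T_0=0$ and
\begin{equation}\label{eq:T}
\boxed{T_i=\inf\{t>0:\ t\ge T_{i-1},\ B_t\in\Gamma_i(L_t)\}.}
\end{equation}
There is one exception. In the maximal case with $\mu_1(\{0\})>0$, we take an $\mathcal F_0$-measurable variable $U$, uniform on $(0,1)$, and put $T_i=0$ on $\{U\le a_i\}$. We add the superscripts $\max$ and $\min$ when both cases appear together.

\begin{theorem}\label{thm:emb}
Each of the systems (\ref{eq:max}) and (\ref{eq:min}) has a unique solution. The closed sets $\Gamma_i(l)$ decrease with $l$ in the maximal case and increase with $l$ in the minimal case. In both cases $(T_1,\dots,T_n)$ is an embedding, and
$$\p(L_{T_i}>l)=p_i(l),\qquad l\ge0,\quad 1\le i\le n.$$
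\end{theorem}

\begin{theorem}\label{thm:opt}
Every embedding $(S_i)$ satisfies, for all $i\le n$, $l\ge0$ and $x\in\re$,
\begin{equation}\label{eq:bounds}
u_i(x)-V_i^{\min}(l,x)\le\e\big[L^x_{S_i}-L^x_{S_i\wedge\tau_l}\big]\le V_i^{\max}(l,x).
\end{equation}
The embedding $(T_i^{\min})$ attains all the lower bounds, and $(T_i^{\max})$ attains all the upper bounds. In particular, for every convex $F:\re\to\re$ and every $i$,
\begin{equation}\label{eq:cx}
\e F(L_{T_i^{\min}})\le\e F(L_{S_i})\le\e F(L_{T_i^{\max}}).
\end{equation}
No other embedding attains all the lower bounds in (\ref{eq:bounds}). If $\mu_1(\{0\})=0$, no other embedding attains all the upper bounds.
\end{theorem}

\noindent\textbf{Some remarks about Theorems \ref{thm:emb} and \ref{thm:opt}}

\emph{For $x=0$, (\ref{eq:bounds}) says that the largest value of $\e(L_{S_i}-l)^+$ is $v_i^{\max}(l)$, and the largest value of $\e[L_{S_i}\wedge l]$ is $v_i^{\min}(l)$.}

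\emph{For $x\ge0$ the middle term of (\ref{eq:bounds}) equals $2\e[(B_{S_i}-x)^+;L_{S_i}>l]$, by (\ref{eq:exc}). So we also obtain sharp bounds for calls which are activated by the local time.}

\emph{The construction uses only the first $i$ marginals at step $i$. Adding a later marginal does not alter the earlier stopping times.}

\emph{The laws of the $L_{S_i}$ alone do not determine the embedding. For instance, if $\Delta_n(0)=0$ then $L_{S_n}=L_{S_{n-1}}$ for every choice of $S_n$. This is why uniqueness is stated for (\ref{eq:bounds}).}

\subsection{Links with martingale theory and robust hedging}

The same barriers give the optimal hedges. Fix $K>0$, and let $W$ be an auxiliary Brownian motion with local times $\ell^x$, $\ell=\ell^0$, and inverse local time $\theta$. We run $W$ through the barriers in the reverse order and with the reversed clock: $\rho_{n+1}=0$ and
$$\rho_i=\theta_K\wedge\inf\{t\in[\rho_{i+1},\theta_K]:\ W_t\in\Gamma_i(K-\ell_t)\},\qquad i=n,\dots,1.$$
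Put $\lambda_i=K-\ell_{\rho_i}$ and $Y_i=W_{\rho_i}$, and note that $\e|Y_i|\le K$. In the maximal case define
\begin{align*}
&F(l)=(l-K)^+,\qquad \gamma=0,\qquad c_i(x)=\e|x-Y_i|,\\
&\delta_i(l,x)=\e\big[\sgn(x)\1_{\lambda_i<l}+\sgn(x-Y_i)\1_{\lambda_i\ge l}\big].
\end{align*}
In the minimal case define
\begin{align*}
&F(l)=l\wedge K,\qquad \gamma=\e\ell_{\rho_1},\qquad c_i(x)=\e\big[|x-Y_i|;\lambda_i>0\big],\\
&\delta_i(l,x)=\e\big[\sgn(x)\1_{\lambda_i\ge l}+\sgn(x-Y_i)\1_{\lambda_i<l};\lambda_i>0\big].
\end{align*}
The functions $c_i$ are convex and $1$-Lipschitz, and $|\delta_i|\le1$.

\begin{theorem}\label{thm:hedge}
In both cases, every continuous local martingale $X$ with $X_0=0$ and local time $L$ at zero satisfies, almost surely,
\begin{equation}\label{eq:hedge}
F(L_{t_n})\le\gamma+\sum_{i=1}^n\Big(c_i(X_{t_i})-c_i(X_{t_{i-1}})-\int_{t_{i-1}}^{t_i}\delta_i(L_t,X_t)\,dX_t\Big).
\end{equation}
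In every model the stochastic integrals have mean zero. The cost of this hedge is
\begin{equation}\label{eq:cost}
\gamma+\sum_{i=1}^n\int c_i\,d(\mu_i-\mu_{i-1})=v_n(K),
\end{equation}
which is the largest value of $\e F(L_{t_n})$ over all models.
\end{theorem}

So there is no duality gap, and the cheapest superhedge exists. A Lipschitz convex payoff $\Phi$ can be written as
\begin{align*}
\Phi(l)&=\Phi(0)+\Phi'(0+)l+\int_{(0,\infty)}(l-K)^+\Phi''(dK)\\
&=\Phi(0)+\Phi'(\infty)l-\int_{(0,\infty)}(l\wedge K)\,\Phi''(dK),
\end{align*}
and $L_{t_n}=|X_{t_n}|-\int_0^{t_n}\sgn(X_t)dX_t$ is replicated exactly. Integrating (\ref{eq:hedge}) against the finite measure $\Phi''$ gives a superhedge and a subhedge of $\Phi(L_{t_n})$. Both are optimal, since the extremal models do not depend on $K$.

\subsection{Arbitrary families of marginals}

Let $I\subset\re$, and let $(\mu_t:t\in I)$ be centered probability measures increasing in the convex order. We assume no regularity in $t$. An embedding is now a family $(S_t:t\in I)$ whose finite subfamilies are embeddings. For a finite $\pi\subset I$ containing $t$, let $V^\pi_t$ be the function attached to $\mu_t$ by the recursion for $(\mu_s:s\in\pi)$. By Theorem \ref{thm:opt}, in both cases $V_t^\pi$ decreases as $\pi$ grows. Put $V_t=\inf_\pi V_t^\pi$.

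\begin{theorem}\label{thm:peacock}
Every embedding of $(\mu_t:t\in I)$ satisfies (\ref{eq:bounds}), with $t$ in place of $i$. On suitable filtered spaces there are embeddings $(T^{\min}_t)$ and $(T^{\max}_t)$ which attain, respectively, the lower and the upper bounds for all $t$, $l$ and $x$. In particular (\ref{eq:cx}) holds at all dates simultaneously.
\end{theorem}

It follows that the hedges (\ref{eq:hedge}), each of which uses finitely many maturities, have costs arbitrarily close to the sharp bounds.

\section{Applications to particular marginals}\label{sec:appl}

\textbf{One marginal.} Let $n=1$, let $\mu_1$ have a positive density, and consider the maximal case. The function $V_1(l)$ equals $u_1$ outside an interval $(-\varphi_-(l),\varphi_+(l))$. Inside, it consists of two tangents to $u_1$ which meet at the point $(0,v_1(l))$. That they meet there means
$$\int_{\varphi_+(l)}^\infty y\,\mu_1(dy)=\frac{v_1(l)}{2}=\int_{-\infty}^{-\varphi_-(l)}|y|\,\mu_1(dy).$$
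This is the balance condition $D_\mu(\varphi_+)=G_\mu(-\varphi_-)$ of \cite{Ob}, and $T_1$ is the stopping time of Vallois \cite{V1}.
\smallskip

\noindent\textbf{Two marginals.} Let $\mu_1$ be uniform on $\{-1,1\}$ and $\mu_2$ uniform on $\{-2,-\frac12,\frac12,2\}$. In both cases $p_1(l)=\mathrm e^{-l}$. In the maximal case, for $a\ge0$,
$$M(h_2(l),a)=\max\big(2a-\tfrac12-\mathrm e^{-l},\ a-\tfrac12,\ \tfrac a2\big),$$
and (\ref{eq:max}) gives
\begin{align*}
v_2(l)&=\tfrac14+\mathrm e^{-l}, &\Gamma_2(l)&=\{|x|\le\tfrac12\}\cup\{|x|\ge2\}, &&0<l\le\log4,\\
v_2(l)&=\mathrm e^{-l/2}, &\Gamma_2(l)&=\{|x|\ge2\}, &&l>\log4.
\end{align*}
Thus $T_2$ is not the exit time from an interval around zero. For $K\ge\log 4$ the sharp upper bound on $\e(L_{S_2}-K)^+$ is $\mathrm e^{-K/2}$, whereas $\mu_2$ alone gives $2^{1/4}\mathrm e^{-K/2}$.

In the minimal case put $y=(3-\sqrt3)/2$ and $l_0=-2\log y$. Then $p_2(l)=\mathrm e^{-l/2}$ for $l\le l_0$. At $l_0$ the points $\pm\frac12$ join the stopping region, and afterwards $p_2(l)=\mathrm e^{-l}+(y-y^2)\mathrm e^{-2(l-l_0)}$.

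\section{Proofs of the main results}\label{sec:proofs}

We treat the two cases together, with the notation
\begin{align*}
A_i&=u_i-V_i, & N_i(l)&=m(V_i(l)) &&\text{in the maximal case},\\
A_i&=V_i, & N_i(l)&=1-m(V_i(l)) &&\text{in the minimal case}.
\end{align*}
We also put $J_i=\{l\ge0:0\notin\Gamma_i(l)\}=\{l\ge0:v_i(l)<h_i(l,0)\}$. The main task is to show that $A_i=A_{T_i}$.

\subsection{Solution of the differential equations}

\begin{lemma}\label{lem:ode}
The systems (\ref{eq:max}) and (\ref{eq:min}) have unique solutions. For $0\le k<l$ write $D=A_i(l)-A_i(k)$ and $G=A_{i-1}(l)-A_{i-1}(k)$. Then:
\begin{itemize}
\item[(a)] $p_i$ is non-increasing and right-continuous, with values in $[0,1]$. We have $A_i(0)=0$ and $A_i(l,0)=\int_0^lp_i$, and $A_i(l)\to u_i$ uniformly as $l\to\infty$. In the maximal case $p_i$ is continuous and $p_i(0)=1-a_i$.
\item[(b)] $D\in\cK$ and $m(D)\le p_i(k)-p_i(l)$.
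\item[(c)] For some $l^*\in[0,\infty]$, $\Gamma_i$ is decreasing and $J_i=(l^*,\infty)$ in the maximal case, while $\Gamma_i$ is increasing and $J_i=[0,l^*)$ in the minimal case.
\item[(d)] $D=G$ on $\Gamma_i(k)\cap\Gamma_i(l)$, and $D$ is affine on each component of the complement of $\Gamma_i(k)\cup\Gamma_i(l)\cup\{0\}$.
\item[(e)] $p_i=N_i$ on $J_i$, and (b) is an equality for $k,l\in J_i$. In the maximal case, if $l^*>0$, then $p_i=p_{i-1}$ outside $J_i$.
\end{itemize}
\end{lemma}
\textbf{Proof.} Statements (a) and (b) are trivial for $i=0$. Assume them for $i-1$, and drop the index $i$ from $h,v,p,N,J$. Since $0\le G\le G(0)\le l-k$, the map $l\mapsto h(l)\in\cC$ is Lipschitz. We use the unknown $z(l)=\int_0^l(p-p_{i-1})$.
\smallskip

\emph{Step 1: existence and uniqueness.} In the maximal case $v=h(\cdot,0)-z$, and the equation reads
$$z'=\big(M(h(l),h(l,0)-z)-p_{i-1}(l)\big)^+,\qquad z(0)=0.$$
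Since $h(l)=u_i-A_{i-1}(l)$ and $A_{i-1}(l)$ is maximal at zero, we have $h(l,0)-h(l,x)\le u_i(0)-u_i(x)$. Hence $M(h(l),h(l,0))\le m(u_i)\le1$. By (H3) the right-hand side is therefore bounded, measurable in $l$, and continuous and non-increasing in $z\ge0$. Carath\'eodory's theorem gives a solution, and monotonicity in $z$ gives uniqueness. If $z\ge\Delta_i(0)$, then
$$M(h(l),h(l,0)-z)\le M(V_{i-1}(l),V_{i-1}(l,0))=m(V_{i-1}(l))\le p_{i-1}(l),$$
so the right-hand side vanishes. Thus $0\le z\le\Delta_i(0)$, and $0\le v\le h(\cdot,0)$.

In the minimal case $v=V_{i-1}(\cdot,0)+z$, and the equation reads
$$z'=\big(1-p_{i-1}(l)-M(h(l),V_{i-1}(l,0)+z)\big)^+\1_{z<\Delta_i(0)},\qquad z(0)=0.$$
We solve it by Carath\'eodory's theorem until $z$ reaches $\Delta_i(0)$, and keep $z$ constant afterwards. Uniqueness follows again from monotonicity.

In both cases $z$ is continuous and non-decreasing. The set $J$ equals $\{z>0\}$ in the maximal case and $\{z<\Delta_i(0)\}$ in the minimal case, so it has the form stated in (c).
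\smallskip

\emph{Step 2: increments.} We have $|v(l)-v(k)|=G(0)+z(l)-z(k)\ge G(0)$. Apply Lemma \ref{lem:hull} to $(h(l),v(l),v(k))$ in the maximal case, and to $(h(k),v(k),v(l))$ in the minimal case. We get (c), (d), $D\in\cK$ and $D\ge G$. Consequently
\begin{equation}\label{eq:flat}
z(k)=z(l)\quad\Longrightarrow\quad m(D)\le m(G)\le p_{i-1}(k)-p_{i-1}(l).
\end{equation}
By (H1) and (H3), $N$ is finite and continuous on $J$. In the maximal case it is finite everywhere. Wherever it is finite, $N(k)-N(l)=m(D)$.
\smallskip

\emph{Step 3: $p=N$ on $J$.} Fix $l\in J$, and consider the $k\in J$ with $k\le l$ and $N(k)\ge p_{i-1}(k)$. Such $k$ exist: in the minimal case because $N(0)=1$, and in the maximal case because $z(l)>0=z(l^*)$. As $N-p_{i-1}$ is upper semicontinuous on $J$, there is a largest such $k$. If $k<l$, then $z$ is constant on $[k,l]$, and (\ref{eq:flat}) gives $N(l)=N(k)-m(D)\ge p_{i-1}(l)$. This contradicts the choice of $k$. So $N\ge p_{i-1}$ on $J$, which proves the first sentence of (e).
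\smallskip

\emph{Step 4: behaviour outside $J$.} In the minimal case $p=p_{i-1}$ on $[l^*,\infty)$. Since $p\ge p_{i-1}$ on $J$, the function $p$ is non-increasing and right-continuous. Inequality (b) holds for $l<l^*$ by Step 3, for $l=l^*$ by lower semicontinuity of $m$, and for $k\ge l^*$ by (\ref{eq:flat}). By additivity it always holds.

In the maximal case $N$ is non-increasing and lower semicontinuous, hence right-continuous. By (\ref{eq:flat}) and the continuity of $p_{i-1}$, its restriction to the complement of $J$ is continuous. So $N$ and $p=p_{i-1}\vee N$ are continuous and non-increasing. If $l^*>0$, then $z=0$ forces $p=p_{i-1}$ outside $J$. Inequality (b) follows on $[0,l^*]$ from (\ref{eq:flat}), on $[l^*,\infty)$ from $p=N$, and in general by additivity. Finally $V_i(0)=H[u_i,u_i(0)]=u_i$, so $p(0)=(1-a_{i-1})\vee m(u_i)=1-a_i$.
\smallskip

\emph{Step 5: limits.} In both cases $A_i(0)=0$ and $A_i(l,0)=\int_0^lp\le u_i(0)$, so $p(l)\to0$. Let $b=\lim_{l\to\infty} v(l)$. In the maximal case $p\ge M(u_i,b)$, which is positive if $b>0$. Hence $b=0$, and $0\le V_i(l)\le v(l)\to0$.

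In the minimal case $h(l)\to u_i$ uniformly. If $b<u_i(0)$, then $J=[0,\infty)$, and (H3) gives
$$p(l)=N(l)\to1-M(u_i,b)\ge1-b/u_i(0)>0,$$
which is impossible. Hence $b=u_i(0)$, and $V_i(l)\to u_i$ uniformly by (H2). $\Box$

\subsection{Proof of the embedding property}

We prove Theorem \ref{thm:emb}. We show by induction that $A_{T_i}=A_i$. At $x=0$ this gives $\p(L_{T_i}>l)=p_i(l)$ for all $l$, since both sides are right-continuous. The claim is trivial for $i=0$. Assume it for $i-1$, drop the index $i$ from $\Gamma$ and $J$, and put
$$R=A_{T_i}-A_i,\qquad r(l)=\p(L_{T_i}>l)-p_i(l).$$
Then $R$ is Lipschitz in $l$, $R(0)=0$, $R(l,0)=\int_0^lr$, and $r$ is right-continuous.
\smallskip

\emph{Step 1: increments of $R$.} The set $\{(l,x):x\in\Gamma(l)\}$ is closed, since $V_i$ and $h_i$ are jointly continuous. So $B_{T_i}\in\Gamma(L_{T_i})$ when $0<T_i<\infty$. Also $B_t\notin\Gamma(L_t)$ for $T_{i-1}<t<T_i$. Hence, for $x\in\Gamma(k)\cap\Gamma(l)$, the measure $dL^x$ does not charge $(T_{i-1},T_i)\cap(\tau_k,\tau_l)$.

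By Lemma \ref{lem:exc} and the induction hypothesis, the increments of $A_{T_i}$ thus have property (d) of Lemma \ref{lem:ode}. For $k<l$ in $J$, the event $\{B_{T_i}=0,\ k<L_{T_i}\le l\}$ is empty. Subtracting the increments of $A_i$, we obtain:
\begin{itemize}
\item[(i)] $R(l)-R(k)$ vanishes on $\Gamma(k)\cap\Gamma(l)$;
\item[(ii)] $R(l)-R(k)$ is affine on each component of the complement of $\Gamma(k)\cup\Gamma(l)\cup\{0\}$;
\item[(iii)] $m(R(l)-R(k))=r(k)-r(l)$ for $k<l$ in $J$, with $m$ extended by linearity.
\end{itemize}
By (i) at $x=0$, we have $r=0$ almost everywhere outside $J$.
\smallskip

\emph{Step 2: $R$ is determined by $r$.} For $l\in J$ put
$$\varphi_\pm(l)=\inf\{y>0:\pm y\in\Gamma(l)\}\in(0,\infty],\qquad\kappa(l)=\frac1{2\varphi_+(l)}+\frac1{2\varphi_-(l)}.$$
Thus $\kappa(l)$ is the It\^o measure of the excursions which reach $\Gamma(l)$. For $y\ge0$ let $\Lambda_l(\pm y)=(1-y/\varphi_\pm(l))^+$, so that $m(\Lambda_l)=\kappa(l)$. Put $\Lambda_l=0$ for $l\notin J$. We claim that
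\begin{equation}\label{eq:tent}
R(l,x)=\int_0^lr(k)\Lambda_k(x)\,dk.
\end{equation}
This is clear for $x=0$, and by symmetry we may fix $x>0$. The functions
$$\alpha(k)=\max\big(\{0\}\cup(\Gamma(k)\cap[0,x])\big),\qquad\beta(k)=\inf\big(\Gamma(k)\cap[x,\infty)\big)\in[x,\infty]$$
are monotone. So all but countably many $k>0$ are points of continuity of $\alpha$, $\beta$ and $r$. Fix such a $k$. Let $l\to k$ from the right in the maximal case and from the left in the minimal case, so that $\Gamma(l)\subset\Gamma(k)$. Put $Q_l=(R(l)-R(k))/(l-k)$.

On $[0,\infty)$ the function $Q_l$ is a difference of two convex functions with values in $[0,1]$. Hence, for any $\eta>0$, the $Q_l$ are uniformly Lipschitz on $[\eta,\infty)$. By (i), $Q_l$ vanishes at $\alpha(l)$ if $\alpha(l)>0$, and at $\beta(l)$ if $\beta(l)<\infty$. Therefore
$$Q_l(\alpha(k))\to0\ \text{ if }\alpha(k)>0,\qquad Q_l(\beta(k))\to0\ \text{ if }\beta(k)<\infty,$$
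and we also have $Q_l(0)\to r(k)$. By (ii), $Q_l$ is affine between $\alpha(k)$ and $\beta(k)$. Being bounded, it is constant there if $\beta(k)=\infty$.

It follows that $Q_l(x)\to0$ if $\alpha(k)>0$, and $Q_l(x)\to r(k)(1-x/\beta(k))$ if $\alpha(k)=0$. The limit equals $r(k)\Lambda_k(x)$ if $k\in J$ or $r(k)=0$, hence for almost every $k$. Since $R(\cdot,x)$ is Lipschitz, this proves (\ref{eq:tent}).
\smallskip

\emph{Step 3: the equation for $r$.} On a compact interval $[k,l]\subset J$ the functions $\varphi_\pm$ are bounded away from zero. So (iii) and (\ref{eq:tent}) give $r(k)-r(l)=\int_k^lr\kappa$, that is
\begin{equation}\label{eq:expo}
r(l)=r(k)\exp\Big(-\int_k^l\kappa(j)\,dj\Big).
\end{equation}
By right-continuity, $r$ vanishes on $J$ as soon as it vanishes at the left endpoint of $J$. We now check this, assuming that $J$ is not empty.
\smallskip

\emph{Step 4: the initial value.} In the minimal case $0\in J$, so $(0,0)$ lies outside the closed barrier. Thus $T_i>0$, and $\p(L_{T_i}>0)=1=N_i(0)=p_i(0)$.

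In the maximal case suppose first that $l^*>0$. Since $0\in\Gamma(l^*)$, the inequality $T_{i-1}\le\tau_{l^*}$ implies $T_i\le\tau_{l^*}$. Hence $\p(L_{T_i}>l^*)=p_{i-1}(l^*)=p_i(l^*)$, by Lemma \ref{lem:ode}(e).

Suppose now that $l^*=0$. We have to show that $\p(T_i=0)=a_i$. By induction $\{T_{i-1}=0\}=\{U\le a_{i-1}\}$ almost surely, which settles the case $a_i=a_{i-1}$. If $a_i<a_{i-1}$, the continuous function $q=p_i-p_{i-1}\ge0$ is positive near zero. For $0<k<l$ and $y\in\Gamma(l)$, Lemma \ref{lem:ode}(d) gives
$$D(0)-D(y)=D(0)-G(y)\ge D(0)-G(0)=\int_k^lq.$$
Take $y=\pm\varphi_\pm(l)$, when finite, and use the convexity of $D$. We get
$$p_i(k)-p_i(l)=m(D)\ge\kappa(l)\int_k^lq.$$
Since $\kappa$ is monotone, summing over finer and finer partitions yields $\int_0^\infty\kappa q\le1$. So $\kappa$ is integrable near zero.

As in \cite{Ob}, the number of excursions with index $j\le l$ which reach $\Gamma(j)$ is a Poisson variable with parameter $\int_0^l\kappa$, and this tends to zero with $l$. Moreover $0\notin\Gamma(L_t)$ for $t>0$. Hence the infimum in (\ref{eq:T}) is almost surely positive, and $\p(T_i=0)=a_i$.
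\smallskip

\emph{Step 5: conclusion.} We have shown that $r=0$ almost everywhere, so $R=0$ by (\ref{eq:tent}). This completes the induction. Letting $l\to\infty$ gives $\e L^x_{T_i}=u_i(x)$. In particular $L_{T_i}<\infty$, so $T_i<\infty$. By (\ref{eq:exc}),
$$\e g(x,B_{T_i})=u_i(0)-u_i(x)=\int g(x,y)\,\mu_i(dy),\qquad x\in\re.$$
Differentiating twice shows that the law of $B_{T_i}$ agrees with $\mu_i$ off zero, and hence everywhere. Finally $\e|B_{t\wedge T_i}|=\e L_{t\wedge T_i}\to u_i(0)=\e|B_{T_i}|$, and Scheff\'e's lemma gives uniform integrability. $\Box$

\subsection{Proof of optimality and uniqueness}

We prove Theorem \ref{thm:opt}. Let $(S_i)$ be an embedding. Put $\hat V_i=u_i-A_{S_i}$ in the maximal case and $\hat V_i=A_{S_i}$ in the minimal case. Then (\ref{eq:bounds}) says that $\hat V_i\le V_i$ in both cases. This is trivial for $i=0$, and we assume it for $i-1$.

By Lemma \ref{lem:exc} and $0\le\hat V_i\le u_i$, we have $\hat V_i(l)\in\cK$. The difference $A_{S_i}(l,x)-A_{S_{i-1}}(l,x)$ is the expected increase of $L^x$ on $(S_{i-1},S_i]\cap[0,\tau_l]$, so it lies between $0$ and $\Delta_i(x)$. Hence
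$$\hat V_i\le\hat V_{i-1}+\Delta_i\le h_i.$$
Write $\hat v=\hat V_i(\cdot,0)$ and $\hat p(l)=\p(L_{S_i}>l)$. By (H1), $M(h_i,\hat v)\le m(\hat V_i)$. By (\ref{eq:exc}), $m(\hat V_i)\le\hat p$ in the maximal case and $m(\hat V_i)\le1-\hat p$ in the minimal case.

If $\hat v(l)>v_i(l)$, then $l\in J_i$, so $p_i(l)=N_i(l)$. At almost every such $l$ we thus have, respectively,
\begin{align*}
\hat v'&=-\hat p\le-M(h_i,\hat v)\le-M(h_i,v_i)=v_i',\\
\hat v'&=\hat p\le1-M(h_i,\hat v)\le1-M(h_i,v_i)=v_i'.
\end{align*}
Since $\hat v(0)=v_i(0)$, it follows that $\hat v\le v_i$. The definition of $H$ then gives $\hat V_i\le V_i$.

The bounds are attained because $A_{T_i}=A_i$. At $x=0$ they order the quantities $\e(L_{S_i}-l)^+$. All the means equal $u_i(0)$, so (\ref{eq:cx}) follows.
\smallskip

For uniqueness, suppose that $\hat V_i=V_i$ for all $i$, and that $S_{i-1}=T_{i-1}$. It suffices to show that $S_i\le T_i$. Indeed, $T_i-S_i=\int(L^x_{T_i}-L^x_{S_i})dx$ is then non-negative and has mean zero.

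Let $I_l=(T_{i-1},S_i)\cap(0,\tau_l)$ in the maximal case, and $I_l=(T_{i-1},S_i)\cap(\tau_l,\infty)$ in the minimal case. The expected increase of $L^x$ on $I_l$ is $h_i(l,x)-V_i(l,x)$, which vanishes for $x\in\Gamma_i(l)$. Choose a countable dense set $\mathcal Q\subset[0,\infty)$ containing $0$, $l^*$ if it is finite, and the discontinuities of the monotone maps $l\mapsto\mathrm{dist}(y,\Gamma_i(l))$ for rational $y$. The following statements hold almost surely.
\begin{itemize}
\item For all $l\in\mathcal Q$ and $x\in\Gamma_i(l)$, $L^x$ is constant on $I_l$. Here we use continuity in $x$.
\item For all $l\in\mathcal Q$, $\tau_l$ is the only time at which $L=l$.
\item With $y=B_{T_i}$, the local time $L^y$ increases immediately after $T_i$.
\end{itemize}
Suppose that $S_i>T_i$, and put $\lambda=L_{T_i}$, so that $y\in\Gamma_i(\lambda)$. If $\lambda\notin\mathcal Q$, there are $l_j\in\mathcal Q$ tending to $\lambda$ from either chosen side, and $y_j\in\Gamma_i(l_j)$ tending to $y$.

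In the minimal case take $l_j\uparrow\lambda$ if $\lambda\notin\mathcal Q$, and $(l_j,y_j)=(\lambda,y)$ otherwise. Every $I_{l_j}$ contains $(T_i,S_i)$. So $L^y$ is constant on $(T_i,S_i)$, a contradiction.

In the maximal case $L_{T_i}$ has no atoms, since $p_i$ is continuous and $p_i(0)=1$. So we may assume $\lambda\notin\mathcal Q$. If $y\neq0$, take $l_j\downarrow\lambda$. Every $I_{l_j}$ contains the non-empty interval $(T_i,S_i\wedge\tau_\lambda)$, and we conclude as before. If $y=0$, then $\lambda<l^*$, and any $l\in\mathcal Q\cap(\lambda,l^*)$ gives the contradiction with $x=0$. $\Box$

\subsection{Proof of the pathwise inequalities}

We prove Theorem \ref{thm:hedge}. Almost surely, $\lambda_i=0$ if and only if $\rho_i=\theta_K$, and $Y_i=0$ when $\lambda_i\in\{0,K\}$. In the maximal and the minimal case respectively, put
\begin{align*}
\Psi_i(l,x)&=\e\big[\ell^x_{\rho_i}-\ell^x_{\rho_i\wedge\theta_{(K-l)^+}}\big]=\int_0^{l\wedge K}\!\p(\lambda_i<j)\,dj-\e[g(x,Y_i);\lambda_i<l],\\
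\Psi_i(l,x)&=\e\,\ell^x_{\rho_i\wedge\theta_{(K-l)^+}}=\int_{l\wedge K}^K\!\p(\lambda_i<j)\,dj-\e[g(x,Y_i);\lambda_i\ge l,\ \lambda_i>0].
\end{align*}
The second expressions come from Lemma \ref{lem:exc}, applied to $W$. The first expressions show that $\Psi_1\ge\dots\ge\Psi_n\ge0$ and $\Psi_1(0,0)=\gamma$. Hence
\begin{equation}\label{eq:tele}
\sum_{i=1}^n\big(\Psi_i(L_{t_i},X_{t_i})-\Psi_i(L_{t_{i-1}},X_{t_{i-1}})\big)\ge-\gamma.
\end{equation}

Fix $k\ge0$ and $y\in\re$, and let $\chi_t$ be either $\1_{L_t>k}$ or $\1_{L_t\le k}$. The process $g(X,y)$ vanishes at the time when $\chi$ changes its value. By Tanaka's formula,
\begin{align*}
d\big(\chi\,g(X,y)\big)&=\chi\,\big(dL+\sgn(X)dX-d|X-y|\big)\\
&\ge\chi\,dL-d|X-y|+\big(\chi\sgn(X)+(1-\chi)\sgn(X-y)\big)dX,
\end{align*}
the difference being $(1-\chi)dL^y$. In the maximal case take the first choice of $\chi$, and integrate in $(k,y)$ against the law of $(\lambda_i,Y_i)$. In the minimal case take the second choice, and restrict that law to $k>0$. The integrands are bounded, so the stochastic Fubini theorem applies.

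The coefficient of $dL$ in the resulting upper bound for $d\Psi_i(L,X)$ is, respectively,
\begin{align*}
\1_{L\le K}\,\p(\lambda_i<L)-\p(\lambda_i<L)&=-\1_{L>K},\\
-\1_{L\le K}\,\p(\lambda_i<L)-\p(\lambda_i\ge L)&=-\1_{L\le K},
\end{align*}
where the probabilities refer to $\lambda_i$ only, and we used that $dL$ does not charge $\{L=0\}$. In both cases we obtain
$$d\Psi_i(L,X)\le-dF(L)+dc_i(X)-\delta_i(L,X)\,dX.$$
Integrating over $[t_{i-1},t_i]$, summing and using (\ref{eq:tele}) gives (\ref{eq:hedge}).

In a model, $\int_0^t\sgn(X_s-y)dX_s=|X_t-y|-|y|-L_t^y$ is a martingale on $[0,t_n]$, with $L^1$ norm at most $2\e|X_{t_n}|$. The integrals in (\ref{eq:hedge}) are mixtures of increments of these martingales between stopping times. So they have mean zero.
\smallskip

It remains to prove (\ref{eq:cost}). Let $\epsilon=0$ in the maximal case and $\epsilon=1$ in the minimal case, and consider
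$$Z_t=V_i(K-\ell_t,W_t)+\epsilon\ell_t,\qquad\rho_{i+1}\le t\le\rho_i.$$
The time $\rho_i$ is the first exit of $(K-\ell,W)$, after $\rho_{i+1}$, from the open set $O=\{(l,x):l>0,\ x\notin\Gamma_i(l)\}$. Near a point of $O$ with $x\neq0$, $\ell$ is constant and $V_i$ is affine in $x$, so $Z$ has no drift. Near a point $(l,0)\in O$ we have
$$V_i(k,x)=v_i(k)-b_+(k)x^+-b_-(k)x^-,$$
where $b_\pm$ are Lipschitz and $b_++b_-=2m(V_i)$. Since $d\ell$ is carried by $\{W=0\}$, Tanaka's formula shows that the drift of $Z$ there is
$$\big(\epsilon-v_i'(K-\ell)-m(V_i(K-\ell))\big)\,d\ell.$$
This vanishes, because $p_i=N_i$ on $J_i$. So $Z$ is a local martingale up to the exit from any compact subset of $O$. It is bounded and continuous, and therefore
\begin{equation}\label{eq:back}
\e V_i(\lambda_{i+1},Y_{i+1})=\e V_i(\lambda_i,Y_i)+\epsilon\,\e[\ell_{\rho_i}-\ell_{\rho_{i+1}}],
\end{equation}
where $(\lambda_{n+1},Y_{n+1})=(K,0)$.

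If $\lambda_i>0$, then $Y_i\in\Gamma_i(\lambda_i)$, so $V_i=V_{i-1}+\Delta_i$ at $(\lambda_i,Y_i)$. In the maximal case this also holds if $\lambda_i=0$, because $V_i(0)=u_i$. In the minimal case $V_i(0)=V_{i-1}(0)=0$. Summing (\ref{eq:back}) over $i$ gives, respectively,
$$v_n(K)=\sum_{i=1}^n\e\Delta_i(Y_i),\qquad v_n(K)=\e\ell_{\rho_1}+\sum_{i=1}^n\e[\Delta_i(Y_i);\lambda_i>0].$$
Since $\Delta_i(y)=\int|x-y|(\mu_i-\mu_{i-1})(dx)$, this is (\ref{eq:cost}). By Theorem \ref{thm:opt}, $v_n(K)$ is the largest value of $\e F(L_{t_n})$. $\Box$

\subsection{Proof for arbitrary families of marginals}

We prove Theorem \ref{thm:peacock}. The bounds follow from Theorem \ref{thm:opt}, applied to every finite $\pi$. For their attainment we use a compactness argument of the kind found in K\"allblad, Tan and Touzi \cite{KTT}. Fix one of the two cases, and let $(T^\pi_t:t\in\pi)$ be the embedding of Theorem \ref{thm:emb}. For all $s,l>0$,
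$$\p(T_t^\pi>s)\le\p(L_s\le l)+u_t(0)/l.$$
So, for each finite $\pi_0\subset I$, the laws of $(B,L,(T_t^\pi)_{t\in\pi_0})$, $\pi\supset\pi_0$, are tight. Take an ultrafilter on the finite subsets of $I$ which contains every set $\{\pi:\pi\supset\pi_0\}$. These laws converge along it, and their limits are consistent. Kolmogorov's theorem yields a Brownian motion $B$, its local time $L$, and finite random times $(T_t:t\in I)$ with $T_s\le T_t$ almost surely for $s\le t$.

Let $\mathcal G_s$ be generated by $B$ up to time $s$ and by the variables $T_t\wedge s$, $t\in I$. Independence is preserved under weak convergence, so the increments of $B$ after $s$ are independent of $\mathcal G_s$. Thus $B$ is a Brownian motion in the usual augmentation of $(\mathcal G_s)$, and each $T_t$ is a stopping time there.

The pair $(L_{T_t},B_{T_t})$ is a continuous function of $(B,L,T_t)$, so it is the limit in law of $(L_{T^\pi_t},B_{T^\pi_t})$. Hence $B_{T_t}\sim\mu_t$, and
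$$\e|B_{s\wedge T_t}|\le\e L_{T_t}\le u_t(0)=\e|B_{T_t}|.$$
Uniform integrability follows from the lemmas of Fatou and Scheff\'e.

Finally, by (\ref{eq:exc}), $A_{T_t^\pi}(l,x)\to A_{T_t}(l,x)$ whenever $l$ is not an atom of $L_{T_t}$. These functions are $1$-Lipschitz in $l$, so the convergence holds for all $l$. The monotone net $V_t^\pi$ converges to $V_t$ along the ultrafilter, and so $(T_t)$ attains the bounds. $\Box$

\section{Closing remarks}

For Root's embedding, each new marginal requires the solution of an optimal stopping problem in time and space \cite{COT}. Here it requires only a convex hull and a scalar equation. The reason is that the local time advances at a single point of the state space, so that all the dynamics reduce to the rate $\kappa$ in (\ref{eq:expo}).

The rule (\ref{eq:T}) involves only the position and the local time. It is therefore invariant under continuous changes of time, and Theorems \ref{thm:emb} and \ref{thm:opt} give the same embeddings and bounds for any continuous local martingale started at zero with infinite quadratic variation.

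For infinitely many marginals, Theorem \ref{thm:peacock} determines the joint law of $(L_{T_t},B_{T_t})$ at every date. Its embeddings are weak limits, however. We have not shown that they are unique, or that they are stopping times of the Brownian filtration.

\end{document}
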